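\documentclass[aps,twocolumn,prl,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\tr}{{\rm Tr}\,}

\begin{document}
\title{Minimal cost of superadiabatic shape changes in a unitary Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shortcuts to adiabaticity remove quantum friction from fast strokes at the price of transient excitations. For a unitary Fermi gas, the shortcuts in use for changing the trap anisotropy rely on a hydrodynamic approximation. Starting instead from the $N$-body Schr\"odinger equation, we construct strokes that reproduce the adiabatic work distribution to any accuracy in any time $t_f$, using only confining harmonic traps. We prove that their time-averaged excess work, $m(R_i+R_f)^2/t_f^2$ in terms of the initial and final hyperradii, is the least possible as $t_f\to0$. Every friction-free shape change with a cost of this order sends the cloud through a point focus. Local counterdiabatic driving has no such focus, and its friction diverges in the same limit.
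\end{abstract}

\maketitle

A thermal machine delivers power only if its strokes take a finite time, and speed is usually paid for in efficiency \cite{CA75}. In a quantum working medium, part of the loss is due to nonadiabatic excitations, known as quantum friction \cite{YK06}. Shortcuts to adiabaticity (STA) steer the medium so that these excitations are gone when the stroke ends \cite{RMP}. They underlie proposals for engines that retain their adiabatic efficiency at high power \cite{delcampo14,Beau16}.

Deng \textit{et al.} \cite{Deng18} realized such strokes with a unitary Fermi gas. They changed the anisotropy of the trap by local counterdiabatic driving (LCD), found the adiabatic value of the mean work, and observed a transient excess work that grows as the inverse square of the duration. The theoretical status of these strokes depends on whether the shape of the trap changes. At fixed frequency ratios, scale invariance provides exact many-body shortcuts \cite{Castin04,WC06,PS15}. For isotropic traps it also determines the energy fluctuations \cite{Beau20} and the conditions for reversibility \cite{Wu26}. Minimizing the transient energy along these solutions reduces to the single-oscillator problem \cite{Chen10,Cui16}. When the ratios change, the available shortcuts are designed with hydrodynamic scaling equations \cite{Menotti02,Deng18pra,Deng18}. Diao \textit{et al.} \cite{Diao18} observed that they degrade at high temperature, and traced this to shear viscosity. To our knowledge, the cost of a friction-free change of shape has not been determined for the exact dynamics.

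Here we find this cost in the limit of fast driving, for any particle number and temperature, together with a protocol that attains it. The protocol uses a known space-time mapping of scale-invariant gases \cite{Castin04,NS10,Wamba16}. The idea of contracting time by a dilation of space is taken from the control theory of Beauchard and Pozzoli \cite{BP24}. Our main result is the matching lower bound, which holds for all modulations of the three trap frequencies.

We consider $N$ atoms of mass $m$ in two spin states, with
\begin{equation}
\hat H(t)=\hat H_0+\frac m2\sum_{j=x,y,z}\Om_j^2(t)\hat R_j^2,\qquad
\hat R_x^2=\sum_{k=1}^N\hat x_k^2,
\end{equation}
and likewise for $y$ and $z$. The untrapped Hamiltonian $\hat H_0$ is that of the standard zero-range model, which we take to be stable. The supplementary text lists the properties used and contains all proofs. A protocol is any triple of piecewise smooth real functions $\Om_j^2(t)$ on $[0,t_f]$, so that jumps and inverted traps are allowed. The frequencies are $\om_{j,i}$ before the stroke and $\om_{j,f}$ after it. The stroke \emph{changes the shape} if the ratios $\gamma_j=\om_{j,f}/\om_{j,i}$ are not all equal.

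The gas starts in a thermal state $\rho_i$ of energy $E_i$, possibly at zero temperature. Infinitely slow driving along an analytic reference path $\om_j(s)>0$, $0\le s\le1$, takes it to a state $\rho_{ad}$ of energy $E_{ad}$. With $\hat R^2=\sum_j\hat R_j^2$, the two hyperradii are given by
\begin{equation}
R_i^2=\tr\rho_i\hat R^2,\qquad R_f^2=\tr\rho_{ad}\hat R^2 .
\end{equation}
We adopt the two figures of merit of Ref.~\cite{Deng18}. Friction is measured by the nonadiabatic factor $Q^*$, the energy after the stroke divided by $E_{ad}$. The cost is the time-averaged excess work
\begin{equation}
\delta W=\frac1{t_f}\int_0^{t_f}\la\hat H(t)\ra\,dt-\bar E_{ad},
\end{equation}
where $\bar E_{ad}$ is the adiabatic energy averaged over the reference path. A family of protocols with $t_f\to0$ is called \emph{friction-free} if $Q^*\to1$ and the final state tends to $\rho_{ad}$ in trace norm. When $\rho_{ad}$ is a nondegenerate ground state, the first condition implies the second.

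The protocol exploits the fact that a cloud compressed isotropically by a factor $\beta\ll1$ evolves $\beta^{-2}$ times faster. It has three stages, with scaling factor
\begin{equation}\label{b}
b^2(t)=\begin{cases}
\beta^2+w_1^2(t_1-t)^2/\beta^2,& t<t_1,\\
\beta^2,& t_1\le t\le t_2,\\
\beta^2+w_2^2(t-t_2)^2/\beta^2,& t>t_2,
\end{cases}
\end{equation}
and trap frequencies
\begin{equation}\label{protocol}
\Om_j^2(t)=\frac1{b^4(t)}\begin{cases}
\om_{j,i}^2-w_1^2,& t<t_1,\\
\om_j^2\big(\frac{t-t_1}{t_2-t_1}\big),& t_1\le t\le t_2,\\
\om_{j,f}^2-w_2^2,& t>t_2 .
\end{cases}
\end{equation}
Short isotropic focusing pulses start and stop the motion at $b=1$, as in kick-assisted STA \cite{Dupays21}. The positive constants $w_{1,2}$ are chosen below all reference frequencies, with $w_1R_i=w_2R_f$. The trap is therefore never inverted.

The work distribution \cite{Talkner07} of this stroke is \emph{exactly} that of the reference path traversed in the time $\tau_f=(t_2-t_1)/\beta^2$. Lowering $\beta$ makes $\tau_f$ arbitrarily long at any fixed $t_f$. The final state, the mean work and the whole work distribution then converge to their adiabatic values.

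This protocol is asymptotically optimal. Every friction-free family that changes the shape obeys
\begin{equation}\label{main}
\liminf_{t_f\to0}\;t_f^2\,\delta W\;\ge\;m\,(R_i+R_f)^2 ,
\end{equation}
and Eq.~(\ref{protocol}) gives equality when $\tau_f\to\infty$ and $t_f\tau_f\to0$. For comparison, the optimum at fixed shape is $m(R_i-R_f)^2$. The inviscid scaling equations would give $m\sum_j(\sigma_{j,f}-\sigma_{j,i})^2$, where $\sigma_j^2=\la\hat R_j^2\ra$. In the exact dynamics any change of anisotropy, however small, replaces the difference of the radii by their sum.

The reason is that pair correlations must be rebuilt. An anisotropic dilation distorts the $1/r$ singularity of the wave function, and only the interaction can restore it. We show that contact interactions have no effect during a fast stroke as long as the cloud remains extended along at least one axis, even if that axis varies in time. All three widths must thus become small at the same instant, and the hyperradius has to travel from $R_i$ to zero and back to $R_f$.

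The same argument limits what can be achieved without a focus. If $\delta W=O(t_f^{-2})$ and the cloud does not pass through one, then
\begin{equation}\label{Qc}
\liminf_{t_f\to0}Q^*\ge Q_c=\frac{\big(2E_i\,\tr\rho_i\hat V_f\big)^{1/2}}{E_{ad}},
\end{equation}
where $\hat V_f$ is the final trapping potential. An isotropic shortcut followed by a sudden switch of the trap reaches $Q_c$. The LCD protocol does worse. For every change of shape,
\begin{equation}\label{LCD}
\lim_{t_f\to0}Q^*_{\rm LCD}=\infty .
\end{equation}
The value $Q^*_{\rm LCD}=1$ at arbitrary $t_f$ is therefore a feature of the scaling approximation.

The whole tradeoff below $Q_c$ has a closed form when the final trap is isotropic and $\rho_{ad}$ is passive, meaning that no unitary lowers its energy. A ground state is an example. Among all fast families with $\limsup Q^*\le Q$, where $1\le Q<Q_c$, the least limiting cost is
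\begin{equation}\label{frontier}
t_f^2\,\delta W\to m\Big[R_i+R_f\sqrt{Q-\sqrt{Q^2-1}}\,\Big]^2 .
\end{equation}

To gauge these effects we insert the local-density values used in Ref.~\cite{Deng18}, namely $\sigma_j^2=E/(3m\om_j^2)$ in equilibrium and $E_{ad}=E_i(\gamma_x\gamma_y\gamma_z)^{1/3}$. Then $Q_c$ is the ratio of the quadratic and geometric means of the $\gamma_j$. The expansion stroke of that experiment has $\gamma=(1/4,1,1)$, so that $Q_c\simeq1.32$. In units of $E_i/(3\om_{y,i}^2)$, the right-hand side of Eq.~(\ref{main}) is $7.9$, about $21$ times the optimum $0.38$ of the scaling equations.

The results above take $t_f\to0$ at fixed $N$. For a large cloud in the hydrodynamic regime, we obtain a companion bound at finite $t_f$ from the viscous scaling equations \cite{Elliott14,Diao18}. Let the cloud-averaged shear viscosity be $\alpha\hbar$ per particle, with $\alpha$ constant, and measure the change of shape by $L^2=\sum_j(\ln\gamma_j-\frac13\sum_l\ln\gamma_l)^2$. Within this model, any stroke that ends in equilibrium satisfies
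\begin{align}
\delta W+\bar E_{ad}\ge{}&\frac{m\,(R_i+R_f-2\epsilon e^LR_i)_+^2}{t_f^2}
+\frac{2\hbar N\alpha L^2}{t_f\ln Q^*},\label{visc}\\
\epsilon^2={}&\frac{Q^{*2}E_it_f\ln Q^*}{2\hbar N\alpha L^2},\label{eps}
\end{align}
with $(x)_+=\max(x,0)$. The bound is asymptotically attained as $Q^*\to1$ and $\epsilon\to0$. The sum of the radii thus appears in this regime as well. The friction scale $2\hbar N\alpha L^2/(E_it_f)$ is about $0.02\,\alpha$ for $N=10^5$, $E_i=0.8NE_F$ and $t_f=800\,\mu$s. Our results are therefore compatible with the measurements of Ref.~\cite{Deng18}. They become restrictive for faster or more accurate strokes.

In conclusion, the shape of a unitary Fermi gas can be changed in any time with arbitrarily small friction, and Eq.~(\ref{main}) gives the exact leading cost of doing so quickly. We do not claim strictly zero friction at finite $t_f$, or a rate of convergence uniform in $N$. The lower bound does not cover rotating or anharmonic traps. In the laboratory, laser power and the finite range of the interaction will limit the compression, and hence the speed of an Otto cycle built from these strokes.

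\newpage
\widetext
\section{Supplemental Material}

\section{Finite-time thermodynamics of the zero-range gas}

We set $\hbar=m=1$ until the last section. Both spin species are present, and wave functions are antisymmetric within each. A state has \emph{finite energy} if the quadratic forms $\la\hat H_0\ra$ and $\la\hat R^2\ra$ are finite. We write $\hat V(t)$ for the trapping potential, and $\hat H_{i,f}=\hat H_0+\hat V_{i,f}$. The isotropic dilation by a factor $b$ is $\hat S_b=e^{-i\hat D\ln b}$, with $\hat D=\frac12\sum_k(\hat{\bf r}_k\cdot\hat{\bf p}_k+\hat{\bf p}_k\cdot\hat{\bf r}_k)$. The following standard properties of the model \cite{Castin04,WC06,Tan08,WC12} are the only input.

\begin{enumerate}
\item[(i)] \emph{Stability.} $\hat H_0$ is self-adjoint and invariant under reflection of each axis. It is the sum of the center-of-mass kinetic energy and a nonnegative internal part. In a confining trap the spectrum is discrete and thermal states have finite energy.
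\item[(ii)] \emph{Zero range.} $\hat H_0=-\frac12\sum_k\nabla_k^2$ on smooth, rapidly decaying functions that vanish whenever two atoms are closer than some fixed distance.
\item[(iii)] \emph{Scale invariance.} $\hat S_b^\dagger\hat H_0\hat S_b=b^{-2}\hat H_0$.
\item[(iv)] \emph{Locality.} Let $f$ be a smooth, real, symmetric function of the positions with bounded second derivatives. Then, as quadratic forms,
\begin{equation}\label{gauge}
e^{-if}\hat H_0e^{if}=\hat H_0+\hat J_f+\tfrac12|\nabla f|^2,\qquad \frac{d\la f\ra}{dt}=\la\hat J_f\ra ,
\end{equation}
where $\hat J_f=\frac12\sum_k(\nabla_kf\cdot\hat{\bf p}_k+\hat{\bf p}_k\cdot\nabla_kf)$.
\item[(v)] \emph{Contact condition.} Let ${\bf r}$ be the separation of two atoms of opposite spin, and let $Y$ collect their midpoint and the other positions. Every finite-energy wave function satisfies
\begin{equation}\label{BP}
\eta\,\psi(\eta{\bf r},Y)\to A(Y)/|{\bf r}|\qquad(\eta\to0),
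\end{equation}
locally in mean square, for $Y$ away from further coincidences. In a ground state $A\neq0$, that is, Tan's contact does not vanish.
\end{enumerate}
Stability is the customary assumption that the equal-mass gas has no Efimov effect. For proofs with $N+1$ and $2+2$ fermions, see Ref.~\cite{MS}. If the ground level is degenerate, the zero-temperature state is its uniform mixture.

Let $b(t)>0$ be continuously differentiable and piecewise smooth, and put $\hat G_b=e^{i\dot b\hat R^2/2b}\hat S_b$. By Eq.~(\ref{gauge}), conjugation with the phase factor adds $(\dot b/b)\hat D+(\ddot b/2b)\hat R^2$ to $\hat H-i\partial_t$. The time dependence of $\hat S_b$ cancels the first term, and (iii) gives the known mapping \cite{Castin04,NS10}
\begin{equation}\label{map}
\hat G_b^\dagger\big(\hat H(t)-i\partial_t\big)\hat G_b
=\frac1{b^2}\Big[\hat H_0+\frac12\sum_j\big(b^4\Om_j^2+b^3\ddot b\big)\hat R_j^2\Big]-i\partial_t .
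\end{equation}
Confining Hamiltonians share one form domain, so on each smooth piece of a protocol they generate a unitary propagator that preserves finite energy \cite{Kisynski}. Any other protocol is mapped to a confining one by Eq.~(\ref{map}), with $b=\cosh ct$ and $c$ large.

Two consequences will be used repeatedly. First, the left side of Eq.~(\ref{gauge}) remains nonnegative when $f$ is multiplied by any real number, so that
\begin{equation}\label{CS}
\la\hat J_f\ra^2\le2\la\hat H_0\ra\la|\nabla f|^2\ra .
\end{equation}
In particular, $\la\hat D\ra^2\le2\la\hat H_0\ra\la\hat R^2\ra$. Second, (iii) yields the virial identity $d\la\hat D\ra/dt=2\la\hat H_0\ra-2\la\hat V\ra$. A stationary state therefore has $\la\hat H_0\ra=\la\hat V\ra$. Integrating the identity over a stroke whose final energy is bounded, we find
\begin{equation}\label{cost}
t_f^2\,\delta W=2t_f\int_0^{t_f}\la\hat H_0\ra\,dt+O(t_f).
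\end{equation}

The cost bounds the distance traveled by the hyperradius. We introduce a cutoff $M$ and define
\begin{equation}
f_M(R)=M^2\tanh^2(R/M),\qquad r_M(t)=\la f_M(\hat R)\ra^{1/2}.
\end{equation}
Since $|\nabla f_M|^2\le4f_M$, Eq.~(\ref{CS}) gives $\dot r_M^2\le2\la\hat H_0\ra$. The Cauchy--Schwarz inequality then leads to
\begin{equation}\label{length}
t_f^2\,\delta W\ge\Big(\int_0^{t_f}|\dot r_M|\,dt\Big)^2-O(t_f).
\end{equation}
This is the relation between kinetic action and path length familiar from optimal transport \cite{BB00}.

\section{Superadiabatic control of shape-changing strokes}

\subsection{The adiabatic limit}

We need the adiabatic theorem \cite{Kato50} in the energy norm $\|\phi\|_E=\la\phi|\hat H_i|\phi\ra^{1/2}$, and include the short argument. Along the reference path, $\hat H(s)$ is a self-adjoint analytic family with constant form domain and compact resolvent. Such a family has a complete orthonormal set of analytic eigenvectors $\psi_n(s)$ with analytic eigenvalues $E_n(s)$ (Ref.~\cite{KatoBook}, Chap.~VII). They can be chosen so that $\psi_n'$ is orthogonal to every branch whose energy coincides identically with $E_n$. Because $\psi_n=E_n\hat H^{-1}\psi_n$, they are also analytic in the energy norm. If $p_n$ are the initial thermal weights, then
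\begin{equation}
\rho_{ad}=\sum_np_n|\psi_n(1)\ra\la\psi_n(1)| .
\end{equation}

We have $\pm\partial_s\hat H\le C\hat H$ for some constant $C$. Hence $|E_n'|\le CE_n$, only finitely many branches come near a given one, and each branch has finitely many crossing points. The same inequality bounds the propagator of $i\partial_s\phi=\tau_f\hat H(s)\phi$ in the energy norm, uniformly in $\tau_f$.

On a closed interval without crossings, define $\chi_n=i(\hat H-E_n)^{-1}\psi_n'$ with the reduced resolvent. The function $e^{-i\tau_f\int E_nds}(\psi_n+\chi_n/\tau_f)$ solves the Schr\"odinger equation up to a residual of norm $\|\chi_n'\|_E/\tau_f$. Within a distance $\eta$ of a crossing we omit $\chi_n$, and the residual has norm $\|\psi_n'\|_E$. By Duhamel's formula the total error is at most $O(\eta)+C_\eta/\tau_f$. Thus $\psi_n(0)$ evolves into $\psi_n(1)$ up to a phase, with an error that vanishes in the energy norm as $\tau_f\to\infty$. Dominated convergence, based on $\sum_np_nE_n(0)<\infty$, allows us to sum over $n$. We conclude that the final state tends to $\rho_{ad}$ in trace norm, that $Q^*\to1$ and $\la\hat R^2\ra\to R_f^2$, and that the two-measurement work distribution tends in total variation to
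\begin{equation}
P_{ad}(W)=\sum_np_n\,\delta\big(W-E_n(1)+E_n(0)\big).
\end{equation}
These limits are uniform over any subsequent holding time in the final trap.

\subsection{The protocol and its cost}

The first and third stages of Eq.~(\ref{b}) solve $b^3\ddot b=w_{1}^2$ and $b^3\ddot b=w_2^2$, with $|\dot b|\le w_{1,2}/\beta$. They join the plateau with zero slope. The time elapsed between the two instants at which $b=1$ is
\begin{equation}\label{duration}
\beta\sqrt{1-\beta^2}\,\big(w_1^{-1}+w_2^{-1}\big)+\beta^2\tau_f .
\end{equation}
We extend $b$ by the value $1$ and round the two corners with arbitrarily short concave arcs. On these arcs we set $\Om_j^2=\om_j^2/b^4-\ddot b/b>0$, with $\om_j$ equal to $\om_{j,i}$ or $\om_{j,f}$. This defines the focusing pulses. For any $t_f$ and $\tau_f$, the expression (\ref{duration}) is less than $t_f$ when $\beta$ is small. Any spare time is spent in the initial trap.

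By Eq.~(\ref{map}), the state is $\hat G_b$ applied to a reference state that evolves in the time $\tau=\int dt/b^2$. The reference gas is held in the initial trap, swept along the path in the time $\tau_f$, and held in the final trap. Since $\hat G_b=1$ at both ends, the final states coincide. The two holds do not affect the work distribution, which proves the claim made after Eq.~(\ref{protocol}).

Now let $t_f\to0$ with $\tau_f\to\infty$ and $t_f\tau_f\to0$. We choose $\beta$ so that the pulses and the spare time take $o(t_f)$, which gives $t_f=\beta(w_1^{-1}+w_2^{-1})[1+o(1)]$. Properties (iii) and (iv) imply
\begin{equation}\label{three}
2\int\la\hat H_0\ra\,dt=2\int\la\hat H_0\ra_{\rm ref}\,d\tau+2\int\frac{\dot b}{b}\la\hat D\ra_{\rm ref}\,dt+\int\dot b^2\la\hat R^2\ra_{\rm ref}\,dt .
\end{equation}
The reference energy is bounded uniformly in $\tau_f$, and the holds last at most $\pi/(2w_{1,2})+o(1)$. The first term is therefore $O(\tau_f)$, and the second is $O(|\ln\beta|)$. Both are $o(1/t_f)$. In the third, $\la\hat R^2\ra_{\rm ref}$ equals $R_i^2$ during compression and $R_f^2+o(1)$ during expansion. On each of these stages $b$ is monotonic, so $\int\dot b^2dt\le w_{1,2}/\beta$. From Eq.~(\ref{cost}) and $w_1R_i=w_2R_f$ we obtain
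\begin{equation}\label{upper}
\limsup_{t_f\to0} t_f^2\,\delta W\le\big(w_1^{-1}+w_2^{-1}\big)\big(w_1R_i^2+w_2R_f^2\big)=(R_i+R_f)^2 .
\end{equation}

\section{Lower bound on the cost}

Consider any sequence of protocols with $t_f\to0$ along which $Q^*$ and $t_f^2\delta W$ are bounded. States of bounded energy form a compact set in trace norm, because $\hat H_f$ has compact resolvent. After passing to a subsequence, we may assume that $Q^*\to Q_\infty$, that $t_f^2\delta W\to C_\infty$, and that the final state tends to some $\rho_\infty$. Lower semicontinuity gives $\tr\rho_\infty\hat H_f\le Q_\infty E_{ad}$. We put $R_\infty^2=\tr\rho_\infty\hat R^2$.

\subsection{Comparison with the ideal gas}

An ideal gas driven by the same protocol has the propagator \cite{LR69}
\begin{equation}\label{free}
\hat U_{\rm id}(t,0)=\hat G(t)\,e^{-i\sum_j\theta_j(t)\hat h_j},\qquad
\hat G(t)=e^{i\sum_j\dot a_j\hat R_j^2/2a_j}\,\hat S_{a_x,a_y,a_z}.
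\end{equation}
Here $\hat S_{a_x,a_y,a_z}$ dilates each axis separately, $\hat h_x=\sum_k(\hat p_{k,x}^2+\om_{x,i}^2\hat x_k^2)/(2\om_{x,i})$ with analogous $\hat h_y$ and $\hat h_z$, and
\begin{equation}\label{ermakov}
\ddot a_j+\Om_j^2a_j=\frac{\om_{j,i}^2}{a_j^3},\qquad \dot\theta_j=\frac{\om_{j,i}}{a_j^2},\qquad a_j(0)=1,\quad\dot a_j(0)=\theta_j(0)=0 .
\end{equation}
The operator $e^{-i\theta\cdot\hat h}$ has period $4\pi$ in each angle. The orbit of any state under these operators is thus compact, however large the angles become.

The factors $a_j$ also describe the center of mass of the interacting gas, which decouples. Let $\hat\xi_j$ and $\hat\pi_j$ be the sums of the positions and momenta along axis $j$, divided by $\sqrt N$. Stationarity of $\rho_i$ and the uncertainty relation give $\la\hat\pi_j^2\ra=\om_{j,i}^2\la\hat\xi_j^2\ra\ge\om_{j,i}/2$ at $t=0$, with zero symmetrized covariance. These moments are invariant under $e^{-i\theta\cdot\hat h}$. The operator $\hat G$ maps $\hat\xi_j$ to $a_j\hat\xi_j$ and $\hat\pi_j$ to $\hat\pi_j/a_j+\dot a_j\hat\xi_j$. Using $\hat\pi_j^2\le2\hat H_0$ and $\hat\xi_j^2\le\hat R^2$, we find at all times
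\begin{equation}\label{com}
\dot a_j^2+\frac{\om_{j,i}^2}{a_j^2}\le4\om_{j,i}\la\hat H_0\ra,\qquad a_j^2\le2\om_{j,i}\la\hat R^2\ra .
\end{equation}
By Eq.~(\ref{cost}), there is then a constant $K>0$, independent of $t_f$, such that
\begin{equation}\label{K}
\int_0^{t_f}\dot a_j^2\,dt\le K/t_f .
\end{equation}

\subsection{Absence of interaction effects before a focus}

Fix $0<\delta<1$. Let $t_\delta$ be the first time at which all three $a_j$ are at most $\delta$, or $t_f$ if there is no such time. Let $\hat U$ be the interacting propagator. We show that Eq.~(\ref{K}) implies, for every wave function $\phi$,
\begin{equation}\label{lemma}
\sup_{t\le t_\delta}\big\|[\hat U(t,0)-\hat U_{\rm id}(t,0)]\phi\big\|\to0\qquad(t_f\to0).
\end{equation}

Divide $[0,t_\delta]$ into $n_0=\lceil4K/\delta^2\rceil$ equal intervals $[T_n,T_{n+1}]$. By Eq.~(\ref{K}) and the Cauchy--Schwarz inequality, each $a_j$ changes by at most $\delta/2$ on one interval. Every interval therefore has an axis with $a_j\ge\delta/2$ throughout. Consider one interval, and call that axis $z$.

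Let $\chi$ be a Schwartz function with the required antisymmetry that vanishes whenever $|z_k-z_l|<\eta$ for some pair $k\ne l$. As $\eta>0$ varies, these functions form a dense set. Define
\begin{equation}
\chi(t)=\hat G(t)\exp\Big\{-i\sum_{j=x,y}[\theta_j(t)-\theta_j(T_n)]\hat h_j\Big\}\chi .
\end{equation}
The exponential does not act on the $z$ coordinates, and $\hat G$ only rescales their support. Thus $\chi(t)$ vanishes whenever two atoms are closer than $\eta\delta/2$, whatever happens along $x$ and $y$. By (ii), the interacting and ideal Hamiltonians agree on $\chi(t)$. For either of them, Eq.~(\ref{free}) gives
\begin{equation}
\big\|(\hat H-i\partial_t)\chi(t)\big\|=\dot\theta_z\|\hat h_z\chi\|\le\frac{4\om_{z,i}}{\delta^2}\|\hat h_z\chi\| .
\end{equation}
We apply Duhamel's formula to both propagators. For $\hat\Delta_n(t)=[\hat U(t,T_n)-\hat U_{\rm id}(t,T_n)]\hat G(T_n)$ it yields
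\begin{equation}
\|\hat\Delta_n(t)\chi\|\le\frac{8\om_{z,i}\,t_f}{\delta^2}\|\hat h_z\chi\|,\qquad T_n\le t\le T_{n+1}.
\end{equation}

For each axis, approximate the compact orbit $\{e^{-i\theta\cdot\hat h}\phi\}$ to within $\varepsilon$ by finitely many such $\chi$. Since $\|\hat\Delta_n\|\le2$, we get $\|\hat\Delta_n(t)e^{-i\theta\cdot\hat h}\phi\|\le2\varepsilon+C_\varepsilon t_f$, uniformly in $n$, $t$ and $\theta$. At time $T_n$ the ideal-gas state is $\hat G(T_n)e^{-i\theta(T_n)\cdot\hat h}\phi$. By unitarity, the errors from successive intervals add up to at most $n_0(2\varepsilon+C_\varepsilon t_f)$. As $n_0$ is fixed and $\varepsilon$ is arbitrary, Eq.~(\ref{lemma}) follows. Summing over the eigenvectors of $\rho_i$ gives the same statement for the density matrix in trace norm.

We now pass to a further subsequence along which
\begin{equation}
\mu=\min_{0\le t\le t_f}\ \max_j\ a_j(t)
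\end{equation}
converges. The strokes are said to pass through a \emph{focus} if $\mu\to0$.

\subsection{Strokes with a focus}

If $\mu\to0$, then for any $\delta$ we eventually have $a_j(t_\delta)\le\delta$ on all axes. The function $f_M$ is bounded and increasing, so Eqs.~(\ref{free}) and (\ref{lemma}) imply
\begin{equation}
\limsup_{t_f\to0}r_M^2(t_\delta)\le\sup_\theta\tr\big[e^{-i\theta\cdot\hat h}\rho_i\,e^{i\theta\cdot\hat h}f_M(\delta\hat R)\big].
\end{equation}
The right-hand side vanishes as $\delta\to0$, because the uniformly bounded operators $f_M(\delta\hat R)$ tend strongly to zero and the orbit of $\rho_i$ is compact. In this sense the interacting cloud itself shrinks to a point. In Eq.~(\ref{length}) we use $\int|\dot r_M|dt\ge r_M(0)+r_M(t_f)-2r_M(t_\delta)$, and let $t_f\to0$, $\delta\to0$ and $M\to\infty$, in this order. The result is
\begin{equation}\label{focus}
C_\infty\ge(R_i+R_\infty)^2 .
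\end{equation}

\subsection{Strokes without a focus}

If $\mu$ has a positive limit, we choose $\delta$ below it, so that eventually $t_\delta=t_f$. The final energy is bounded, and Eq.~(\ref{com}) then bounds $a_j$, $1/a_j$ and $\dot a_j$ at $t_f$. Along a subsequence, $a_j\to\lambda_j>0$, $\dot a_j/a_j\to\kappa_j$, and the angles converge modulo $4\pi$. Equation (\ref{lemma}) shows that
\begin{equation}
\rho_\infty=\hat B\rho_i\hat B^\dagger,\qquad
\hat B=e^{i\sum_j\kappa_j\hat R_j^2/2}\,\hat S_{\lambda_x,\lambda_y,\lambda_z}\,e^{-i\theta\cdot\hat h}.
\end{equation}
Let $\psi$ be a ground state of $\hat H_i$. It has positive weight in $\rho_i$, so $\hat B\psi$ has finite energy. This restricts $\hat B$ in two ways.

First, each $\theta_j$ is a multiple of $\pi$. Indeed, both $\hat x_k\psi$ and $\hat x_k\hat B\psi$ are square integrable, while
\begin{equation}
\hat B^\dagger\hat x_k\hat B=\lambda_x\big(\hat x_k\cos\theta_x+\om_{x,i}^{-1}\hat p_{k,x}\sin\theta_x\big).
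\end{equation}
If $\sin\theta_x\neq0$, every $\partial\psi/\partial x_k$ is square integrable. The derivative of $\eta\psi(\eta{\bf r},Y)$ with respect to $r_x$ then has norm $\eta^{1/2}\|\partial_{r_x}\psi\|$, which tends to zero. By Eq.~(\ref{BP}), $A(Y)/|{\bf r}|$ would be independent of $r_x$, contradicting $A\ne0$. The other axes are treated alike. Hence $e^{-i\theta\cdot\hat h}$ is a product of reflections, up to a phase. It leaves $\rho_i$ invariant and may be dropped from $\hat B$.

Second, the dilation is isotropic. For $\hat B\psi$, the limit in Eq.~(\ref{BP}) is a nonzero function of $Y$ divided by $(\sum_jr_j^2/\lambda_j^2)^{1/2}$. This has the form required by (v) only if all $\lambda_j$ equal a common value $\lambda$. We have found that
\begin{equation}\label{rigid}
\rho_\infty=e^{i\sum_j\kappa_j\hat R_j^2/2}\,\hat S_\lambda\,\rho_i\,\hat S_\lambda^\dagger\,e^{-i\sum_j\kappa_j\hat R_j^2/2}.
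\end{equation}

The currents $\la\hat J_{R_j^2}\ra$ vanish in the stationary state $\rho_i$, and $\tr\rho_i\hat H_0=E_i/2$. Properties (iii) and (iv) therefore give
\begin{equation}
Q_\infty E_{ad}\ge\frac{E_i}{2\lambda^2}+\lambda^2\,\tr\rho_i\hat V_f+\frac{\lambda^2}{2}\sum_j\kappa_j^2\sigma_{j,i}^2
\ge\big(2E_i\,\tr\rho_i\hat V_f\big)^{1/2},
\end{equation}
which proves Eq.~(\ref{Qc}). For equality, take $\Om_j^2=\om_{j,i}^2/b^4-\ddot b/b$, with $b$ a fixed positive function of $t/t_f$ that goes from rest at $1$ to rest at $\lambda=[E_i/(2\tr\rho_i\hat V_f)]^{1/4}$. Then switch suddenly to the final trap.

\subsection{Optimal cost and the friction of local counterdiabatic driving}

If the shape changes, no state of the form (\ref{rigid}) is stationary in the final trap. Suppose one were. Its currents $\la\hat J_{R_j^2}\ra=2\kappa_j\lambda^2\sigma_{j,i}^2$ would vanish, so $\kappa_j=0$. It would then be a thermal state of $\hat H_0+\lambda^{-4}\hat V_i$ that commutes with $\hat H_f$. The finite-dimensional eigenspace of its largest eigenvalue would be invariant under both Hamiltonians, and would contain an eigenvector of their difference $\hat V_f-\lambda^{-4}\hat V_i$. Multiplication by a nonzero quadratic form has no eigenvectors, since its level sets have measure zero. Thus $\gamma_j=\lambda^{-2}$ for all $j$, a contradiction.

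A friction-free family has $\rho_\infty=\rho_{ad}$, which is stationary. Every subsequence of bounded cost must therefore pass through a focus, and Eq.~(\ref{focus}) holds with $R_\infty=R_f$. This proves Eq.~(\ref{main}), and Eq.~(\ref{upper}) shows that it is sharp.

The LCD protocol of Ref.~\cite{Deng18} is $\Om_j^2=\om_j^2-\ddot b_j/b_j$, with $b_j=(\om_{j,i}/\om_j)(\nu/\nu_i)^{1/2}$ and $\nu=(\om_x\om_y\om_z)^{1/3}$. All of these are fixed functions of $s=t/t_f$, and $b_j(0)=1$, $b_j'(0)=0$. In the variable $s$, Eq.~(\ref{ermakov}) becomes
\begin{equation}
a_j''-\frac{b_j''}{b_j}\,a_j=t_f^2\Big(\frac{\om_{j,i}^2}{a_j^3}-\om_j^2a_j\Big).
\end{equation}
By continuous dependence on $t_f^2$, we have $a_j\to b_j$ and $a_j'\to b_j'$ uniformly. Hence Eq.~(\ref{K}) holds and there is no focus. If $Q^*$ were bounded on a subsequence, the derivation of Eq.~(\ref{rigid}) would force the three numbers $\lambda_j=b_j(1)\propto1/\gamma_j$ to be equal. This is false for a change of shape, which proves Eq.~(\ref{LCD}).

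Finally, let the final trap be isotropic and $\rho_{ad}$ passive, and suppose that $Q_\infty\le Q<Q_c$. The strokes then pass through a focus. Every dilation of $\rho_\infty$ has the same nonzero eigenvalues as $\rho_{ad}$, and hence an energy of at least $E_{ad}$. Minimizing over the dilation factor, we find in the state $\rho_\infty$
\begin{equation}
\la\hat H_0\ra\la\hat V_f\ra\ge E_{ad}^2/4,\qquad \la\hat H_0\ra+\la\hat V_f\ra\le QE_{ad}.
\end{equation}
It follows that $\la\hat V_f\ra\ge\ell^2E_{ad}/2$, where $\ell^2=Q-\sqrt{Q^2-1}$. In an isotropic trap this says that $R_\infty\ge\ell R_f$, and Eq.~(\ref{focus}) gives the lower bound in Eq.~(\ref{frontier}). To attain it, stop the expansion (\ref{b}) at $b=\ell$ and switch to the final trap. Then $Q^*\to(\ell^2+\ell^{-2})/2=Q$. The right-hand side of Eq.~(\ref{upper}) becomes $(w_1^{-1}+\ell w_2^{-1})(w_1R_i^2+\ell w_2R_f^2)=(R_i+\ell R_f)^2$.

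\section{Shape-changing strokes in viscous hydrodynamics}

We restore $\hbar$ and $m$, and work within the scaling model of Refs.~\cite{Elliott14,Diao18}. The widths are $\sigma_j=b_j\sigma_{j,i}$, with $\sigma_{j,i}^2=E_i/(3m\om_{j,i}^2)$. Write $b_j=b\,e^{u_j}$ with $\sum_ju_j=0$, and let $q$ be the viscous heating factor, with $q(0)=1$. The equations of the model read
\begin{equation}\label{hydro}
\ddot b_j+\Om_j^2b_j=\frac{\om_{j,i}^2\,q}{b_jb^2}-\frac{2\hbar N\alpha\,\dot u_j}{m\sigma_{j,i}^2b_j},\qquad
\dot q=\frac{4\hbar N\alpha}{E_i}\,b^2|\dot u|^2 .
\end{equation}
The energy is $E=\frac m2\sum_j(\dot\sigma_j^2+\Om_j^2\sigma_j^2)+E_{\rm int}$, with internal energy $E_{\rm int}=E_iq/(2b^2)$. Multiply the first equation by $m\sigma_{j,i}^2b_j$, sum over $j$, and integrate by parts between states at rest. This gives
\begin{equation}\label{action}
t_f(\delta W+\bar E_{ad})=\int_0^{t_f}E\,dt=\int_0^{t_f}\big(m|\dot\sigma|^2+2E_{\rm int}\big)\,dt .
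\end{equation}
Equilibrium in the final trap requires $\gamma_j^2b_j^2=q/b^2$. At $t_f$ we therefore have $|u|=L$, $q=Q^{*2}$ and $|\sigma|=\sqrt{Q^*}R_f\ge R_f$. Integrating $\dot q/q$ yields
\begin{equation}\label{lnQ}
\ln Q^*=\hbar N\alpha\int_0^{t_f}\frac{|\dot u|^2}{E_{\rm int}}\,dt .
\end{equation}

We bound the two terms of Eq.~(\ref{action}) separately. As in the theory of thermodynamic length \cite{SB83}, the Cauchy--Schwarz inequality turns Eq.~(\ref{lnQ}) into
\begin{equation}
\int_0^{t_f}2E_{\rm int}\,dt\ge\frac{2\hbar N\alpha L^2}{\ln Q^*}.
\end{equation}
Next, restrict the integral in Eq.~(\ref{lnQ}) to the interval that ends when $|u|$ first reaches $L$. Somewhere in this interval, $E_{\rm int}\ge\hbar N\alpha L^2/(t_f\ln Q^*)$. At that instant $q\le Q^{*2}$, so $b\le\epsilon$ by Eq.~(\ref{eps}), and $|\sigma|\le\epsilon e^LR_i$. The path $\sigma(t)$ thus has length at least $R_i+R_f-2\epsilon e^LR_i$. A second use of the Cauchy--Schwarz inequality bounds the kinetic term, and Eq.~(\ref{visc}) follows.

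To show sharpness, we prescribe the path and read $\Om_j^2$ from Eq.~(\ref{hydro}), now allowing inverted traps. Compress at fixed shape and constant speed to $b=\beta$. Move $u$ uniformly to its final value during a time $\epsilon t_f$. Then expand at fixed shape and constant speed, dividing the remaining time between the two ramps in the ratio $R_i:R_f$. The corners can be rounded with an arbitrarily small change in all the integrals. The heating equation fixes
\begin{equation}
\beta^2=\epsilon^3\,\frac{Q^{*2}-1}{2Q^{*2}\ln Q^*}.
\end{equation}
Let $Q^*\to1$ and $\epsilon\to0$, so that $\beta^2\sim\epsilon^3$. The plateau contributes $E_it_f/\epsilon^2\sim2\hbar N\alpha L^2/\ln Q^*$ to $\int2E_{\rm int}dt$, up to a factor $1+o(1)$. The ramps add $O(E_it_f/\beta)$, which is smaller by a factor $\sqrt\epsilon$. In the kinetic term, the ramps give $m(R_i+R_f)^2[1+o(1)]/t_f$, and the plateau adds a relative correction $O(\epsilon^2)$. The ratio of the two sides of Eq.~(\ref{visc}) therefore tends to one.

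\begin{thebibliography}{99}
\bibitem{CA75} F. L. Curzon and B. Ahlborn, Am. J. Phys. {\bf 43}, 22 (1975).
\bibitem{YK06} Y. Rezek and R. Kosloff, New J. Phys. {\bf 8}, 83 (2006).
\bibitem{RMP} D. Gu\'ery-Odelin, A. Ruschhaupt, A. Kiely, E. Torrontegui, S. Mart\'inez-Garaot, and J. G. Muga, Rev. Mod. Phys. {\bf 91}, 045001 (2019).
\bibitem{delcampo14} A. del Campo, J. Goold, and M. Paternostro, Sci. Rep. {\bf 4}, 6208 (2014).
\bibitem{Beau16} M. Beau, J. Jaramillo, and A. del Campo, Entropy {\bf 18}, 168 (2016).
\bibitem{Deng18} S. Deng, A. Chenu, P. Diao, F. Li, S. Yu, I. Coulamy, A. del Campo, and H. Wu, Sci. Adv. {\bf 4}, eaar5909 (2018); arXiv:1711.00650.
\bibitem{Castin04} Y. Castin, C. R. Phys. {\bf 5}, 407 (2004).
\bibitem{WC06} F. Werner and Y. Castin, Phys. Rev. A {\bf 74}, 053604 (2006).
\bibitem{PS15} D. J. Papoular and S. Stringari, Phys. Rev. Lett. {\bf 115}, 025302 (2015).
\bibitem{Beau20} M. Beau and A. del Campo, Entropy {\bf 22}, 515 (2020).
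\bibitem{Wu26} X.-Z. Wu, X. Yan, X. Xie, D. Sun, S.-H. Shinn, A. del Campo, and K. Jiang, arXiv:2611.00563.
\bibitem{Chen10} X. Chen and J. G. Muga, Phys. Rev. A {\bf 82}, 053403 (2010).
\bibitem{Cui16} Y.-Y. Cui, X. Chen, and J. G. Muga, arXiv:1505.03051.
\bibitem{Menotti02} C. Menotti, P. Pedri, and S. Stringari, Phys. Rev. Lett. {\bf 89}, 250402 (2002).
\bibitem{Deng18pra} S. Deng, P. Diao, Q. Yu, A. del Campo, and H. Wu, Phys. Rev. A {\bf 97}, 013628 (2018).
\bibitem{Diao18} P. Diao, S. Deng, F. Li, S. Yu, A. Chenu, A. del Campo, and H. Wu, New J. Phys. {\bf 20}, 105004 (2018).
\bibitem{NS10} Y. Nishida and D. T. Son, arXiv:1004.3597.
\bibitem{Wamba16} E. Wamba, A. Pelster, and J. R. Anglin, arXiv:1603.06626.
\bibitem{BP24} K. Beauchard and E. Pozzoli, arXiv:2407.05698.
\bibitem{Dupays21} L. Dupays, D. C. Spierings, A. M. Steinberg, and A. del Campo, Phys. Rev. Research {\bf 3}, 033261 (2021).
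\bibitem{Talkner07} P. Talkner, E. Lutz, and P. H\"anggi, Phys. Rev. E {\bf 75}, 050102(R) (2007).
\bibitem{Elliott14} E. Elliott, J. A. Joseph, and J. E. Thomas, Phys. Rev. Lett. {\bf 113}, 020406 (2014).
\bibitem{Tan08} S. Tan, Ann. Phys. (N.Y.) {\bf 323}, 2952 (2008).
\bibitem{WC12} F. Werner and Y. Castin, Phys. Rev. A {\bf 86}, 013626 (2012).
\bibitem{MS} T. Moser and R. Seiringer, Commun. Math. Phys. {\bf 356}, 329 (2017); Math. Phys. Anal. Geom. {\bf 21}, 19 (2018).
\bibitem{Kisynski} J. Kisy\'nski, Studia Math. {\bf 23}, 285 (1964).
\bibitem{BB00} J.-D. Benamou and Y. Brenier, Numer. Math. {\bf 84}, 375 (2000).
\bibitem{Kato50} T. Kato, J. Phys. Soc. Jpn. {\bf 5}, 435 (1950).
\bibitem{KatoBook} T. Kato, \textit{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976).
\bibitem{LR69} H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. {\bf 10}, 1458 (1969).
\bibitem{SB83} P. Salamon and R. S. Berry, Phys. Rev. Lett. {\bf 51}, 1127 (1983).
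\end{thebibliography}
\end{document}
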